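\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
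\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\qq}{\mathfrak q}

\begin{document}

\title{The Cohen-Macaulay range of the embeddings of a blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be the blow-up of $\Proj R$ along a homogeneous ideal $I$, and let $d(I)$ be the largest generating degree of $I$. H\`a and Trung proved that, under necessary conditions on $Y$, the coordinate ring $k[(I^e)_c]$ is Cohen-Macaulay for $c>d(I)e+\varepsilon$ and $e>e_0$. We replace this sufficient condition by a necessary and sufficient one, which holds for all but finitely many pairs with $c>d(I^e)$. With no assumption on $Y$, we describe how the depth of $k[(I^e)_c]$ varies over all pairs $(c,e)$. It follows that the least slope in a linear bound is either zero or a generating degree of a reduction of $I$. Over an infinite field we also prove a converse. A set of pairs $(a,e)$ of positive integers is the set on which $k[(I^e)_{d(I)e+a}]$ is Cohen-Macaulay, for some $R$ and $I$, if and only if it is closed under taking multiples and membership in it depends only on $\min\{a,N\}$ and $\min\{e,N\}$ for some $N$. Every nonempty set of this kind comes from a smooth blow-up of a projective space.
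\end{abstract}
\maketitle

\section*{Introduction}

\noindent Let $R$ be a standard graded algebra over a field $k$ and $I\subset R$ a proper homogeneous ideal of positive height. Let $\pi:Y\to X=\Proj R$ be the blow-up along the ideal sheaf of $I$. Write $d(I)$ for the largest degree of a minimal generator of $I$. For $c>d(I^e)$, and in particular for $c>d(I)e$, the algebra $k[(I^e)_c]$ generated by the forms of degree $c$ in $I^e$ is a homogeneous coordinate ring of $Y$ \cite[Lemma 1.1]{CH}. Our subject is the set of pairs $(c,e)$ for which this algebra is Cohen-Macaulay.

The question goes back to the work of Geramita, Gimigliano and Pitteloud on fat points \cite{GGP}. Conca, Herzog, Trung and Valla answered it for $c>d(I)e$ when $I$ is a complete intersection in a polynomial ring \cite[Theorem 4.6]{CHTV}. Cutkosky and Herzog \cite{CH} asked when a linear inequality between $c$ and $e$ forces the Cohen-Macaulay property. By work of Lavila-Vidal (see \cite{LV} and \cite[Lemma 2.1]{HT}), some $k[(I^e)_c]$ with $c>d(I)e$ is Cohen-Macaulay exactly when
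\begin{itemize}
\item the scheme $Y$ is Cohen-Macaulay and equidimensional, and
\item $H^0(Y,\cO_Y)=k$, while $H^i(Y,\cO_Y)$ vanishes for $0<i<\dim Y$.
\end{itemize}
The main theorem of H\`a and Trung \cite[Theorem 2.2]{HT} says that in this case $k[(I^e)_c]$ is Cohen-Macaulay for all $c>d(I)e+\varepsilon$ and $e>e_0$, where $\varepsilon$ and $e_0$ are cohomological invariants of $I$. They showed that $e_0$ cannot be lowered, and gave an example in which the bound on $c$ is sharp. As far as we know, this is still the strongest general result. It concerns only the pairs in one translated cone.

We first describe what happens for the other pairs. Let $\rho=\rho(I)$ be the least integer such that the forms of degree at most $\rho$ in $I$ generate a reduction of $I$. Thus $\rho\le d(I)$. Under the two conditions above we define finite sets $\cE$ and $\cA$ of positive integers, the first by means of $\pi$ and the second by means of the morphism given by $I_\rho$. We prove that for all but finitely many pairs with $c>d(I^e)$,
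$$k[(I^e)_c]\text{ is Cohen-Macaulay}\iff
\begin{cases} e\text{ divides no element of }\cE,\text{ and}\\ c-\rho e\text{ divides no element of }\cA\end{cases}$$
(Theorem \ref{criterion}). This contains the theorem of H\`a and Trung, lowers its slope from $d(I)$ to $\rho$, and identifies the admissible exponents $e\le e_0$ (Corollary \ref{linear}). Below the slope $\rho$, the system $(I^e)_c$ always has base points on $Y$ (Lemma \ref{base}). Even there, and with no assumption on $Y$, the depth of $k[(I^e)_c]$ is determined by finitely many of its values. It follows a periodic pattern between any two consecutive generating degrees of $I$ (Theorem \ref{whole}), and every period occurs (Example \ref{periodic}). As a consequence, the least possible slope in a linear bound is $0$ or the degree of a minimal generator of $I$ (Corollary \ref{slope}).

We then show that nothing more can be said in the range $c>d(I)e$. Put $a=c-d(I)e$. The set of Cohen-Macaulay pairs $(a,e)$ is closed under taking multiples, and membership in it depends only on $\min\{a,N\}$ and $\min\{e,N\}$ for some $N$. Over an infinite field, these two properties characterize such sets (Corollary \ref{sets}). In fact we can prescribe the depths of all the algebras that are not Cohen-Macaulay, with $R$ a polynomial ring and $Y$ smooth (Theorem \ref{realize}).

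The proofs rest on the observation that the obstructions to the Cohen-Macaulay property form finitely generated multigraded modules. One can therefore describe their supports, instead of only bounding them. Viewing $k[(I^e)_c]$ as a diagonal of the Rees algebra comes from \cite{CHTV}, and the use of Serre duality and the Leray spectral sequence follows \cite{CH,HT}. The number $\rho$ is the asymptotic slope of the regularity of $I^n$ \cite{Ko,TW}, so the change of slope by itself is a short step from known results. The morphism given by $I_\rho$ was used to study that regularity in \cite{EH,Ha,Ch}. Related asymptotic results are known for Betti tables of powers \cite{BCH}, for the depth of large multigraded Veronese modules \cite{CE}, and for families of finely graded modules \cite{DMMOW}. The hypersurfaces in our construction were suggested by the polytopes of Laso\'n and Micha\l ek \cite{LM}, whose dilations are normal or not according to a divisibility condition; see also \cite{KSSW}. A model for the converse theorem is the classification of depth functions of powers in \cite{HNTT}.

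Two questions are left open. We do not bound $N$ in terms of the generating degrees; for smooth centers in characteristic zero, effective bounds come from \cite{HT} and \cite{EHL}. We also do not classify the periodic patterns that occur for $c<\rho e$.

Section 1 contains the finiteness results on which the rest depends. Section 2 applies them to the algebras $k[(I^e)_c]$, and Section 3 constructs blow-ups with prescribed behaviour. Standard facts on local and sheaf cohomology are used as in \cite{BH,Har}.

\section{Cohomological supports}

\noindent We write $\NN$ for the non-negative and $\NN_+$ for the positive integers. The {\it cohomological support} of a standard graded $k$-algebra $A$ is
$$\cH(A)=\{(i,n)\mid H^i_{A_+}(A)_n\ne0\}.$$
It determines the depth and the dimension of $A$, as well as its $a$-invariants and its regularity.

Let $N\ge1$. For $u,v\in\NN^r$ we write $u\sim_Nv$ if $\min\{u_j,N\}=\min\{v_j,N\}$ for all $j$. Clearly
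\begin{equation}\label{multiples}
u\sim_Nv\ \Longrightarrow\ nu\sim_Nnv\quad\text{for all }n\ge1.
\end{equation}
A function on $\NN^r$ or $\NN_+^r$ is {\it $N$-determined} if it is constant on the classes of $\sim_N$. It is {\it finitely determined} if this holds for some $N$, and hence for all larger ones. We apply these terms to a subset through its characteristic function. Finite unions of finitely determined sets are finitely determined.

\begin{Lemma}\label{support}
Let $M$ be a finitely generated $\NN^r$-graded module over a standard $\NN^r$-graded $k$-algebra $P$. Then $\{v\mid M_v\ne0\}$ is finitely determined.
\end{Lemma}

\begin{proof}
The module $M$ has a finite filtration whose factors are shifts $B(-w)$, where $B$ is a quotient of $P$ by a graded prime ideal. As $B$ is a standard graded domain, $B_v\ne0$ if and only if $v\in\NN^J$, where $J$ is the set of indices $j$ such that $B$ is nonzero in the $j$-th unit degree. So our set is a finite union of sets $w+\NN^J$. Each of these is $N$-determined once $N$ exceeds the entries of $w$.
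\end{proof}

\begin{Lemma}\label{finite}
Let $Z$ be a projective scheme over $k$. For $j=1,\dots,r$ let $\cL_j$ be an invertible sheaf and $V_j\otimes_k\cO_Z\to\cL_j$ a surjection, with $\dim_kV_j<\infty$. Put $P=\Sym(V_1\oplus\dots\oplus V_r)$ and $\cL^v=\cL_1^{v_1}\otimes\dots\otimes\cL_r^{v_r}$. If $\cG$ is a bounded complex with coherent cohomology sheaves, then
$$\bigoplus_{v\in\NN^r}H^i(Z,\cG\otimes\cL^v)$$
is a finitely generated $P$-module for every $i$.
\end{Lemma}

\begin{proof}
By the hypercohomology spectral sequence we may assume that $\cG$ is a coherent sheaf. The algebra $\bigoplus_v\cL^v$ is a quotient of $\cO_Z\otimes_kP$. Hence $\bigoplus_v\cG\otimes\cL^v$ defines a coherent sheaf on $Z\times\Spec P$, whose $i$-th cohomology is the module in question. It is finitely generated because $Z\times\Spec P$ is projective over $\Spec P$.
\end{proof}

For a finite-dimensional subspace $V$ of a commutative $k$-algebra, we put $k[V]=\bigoplus_{n\ge0}V^n$. Here $V^0=k$, and a product of subspaces means the span of the products of their elements.

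\begin{Theorem}\label{products}
Let $V_1,\dots,V_r$ be finite-dimensional subspaces of a commutative $k$-algebra, and put $V^v=V_1^{v_1}\cdots V_r^{v_r}$. Then $v\mapsto\cH(k[V^v])$ is a finitely determined function on $\NN^r$.
\end{Theorem}

\begin{proof}
Equivalent vectors have the same zero entries. Omitting the corresponding spaces $V_j$, we may restrict to $v\in\NN_+^r$. The standard $\NN^r$-graded algebra $T=\bigoplus_{u\in\NN^r}V^u$ defines a closed subscheme $Z$ of $\PP(V_1)\times\dots\times\PP(V_r)$, with invertible sheaves $\cL_j$ generated by $V_j$. The algebra $A=k[V^v]=\bigoplus_nT_{nv}$ is a coordinate ring for the Segre-Veronese embedding of $Z$ by $\cL^v$. By the Serre-Grothendieck correspondence, $H^0_{A_+}(A)_n$ and $H^1_{A_+}(A)_n$ are the kernel and the cokernel of
$$T_{nv}\to H^0(Z,\cL^{nv}),$$
and $H^{i+1}_{A_+}(A)_n=H^i(Z,\cL^{nv})$ for $i\ge1$.

For $n=0$ these groups do not depend on $v$. For $n>0$ they are the components of degree $nv$ of the kernel and the cokernel of $T\to\bigoplus_{u\in\NN^r}H^0(Z,\cL^u)$, and of the modules $\bigoplus_{u\in\NN^r}H^i(Z,\cL^u)$. For $n<0$ we have $H^0_{A_+}(A)_n=0$. Moreover, if $\omega^\bullet$ is the dualizing complex of $Z$, then
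$$H^{i+1}_{A_+}(A)_n=H^i(Z,\cL^{nv})\cong H^{-i}(Z,\omega^\bullet\otimes\cL^{|n|v})^*\qquad(i\ge0).$$
So for $n\ne0$, the vanishing of $H^i_{A_+}(A)_n$ is the vanishing in degree $|n|v$ of one of finitely many modules, which depends only on $i$ and the sign of $n$. These modules are finitely generated by Lemma \ref{finite}. By Lemma \ref{support}, their supports are $N$-determined for a common $N$. The assertion now follows from \eqref{multiples}.
\end{proof}

We return to the notation of the introduction. The Rees algebra $S=R[It]$ is bigraded by $S_{(c,e)}=(I^e)_ct^e$. We put $\cI=\widetilde I$ and $\cO_Y(c,e)=\pi^*\cO_X(c)\otimes\cI^e\cO_Y$. Let $d_1<\dots<d_\ell$ be those degrees of minimal generators of $I$ that do not exceed $\rho$. Then $d_\ell=\rho$. Consider the cones
\begin{align*}
C_i&=\{(c,e)\mid d_ie\le c\le d_{i+1}e\}\qquad(1\le i<\ell),\\
C_\ell&=\{(c,e)\mid e\ge0,\ c\ge\rho e\}.
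\end{align*}
For $c<d_1e$ we have $(I^e)_c=0$.

\begin{Lemma}\label{cones}
Let $C=C_i$ and $S_C=\bigoplus_{v\in C\cap\ZZ^2}S_v$. Put $w_1=(1,0)$, $w_2=(\rho,1)$ if $i=\ell$. Put $w_1=m(d_{i+1},1)$, $w_2=m(d_i,1)$ if $i<\ell$, where $m\ge1$ is sufficiently divisible. Then $S_C$ is a finite module over the subalgebra generated by $S_{w_1}$ and $S_{w_2}$. In particular, there is an integer $M\ge1$ such that for $j=1,2$ and every lattice point $v=\lambda_1w_1+\lambda_2w_2$ of $C$,
\begin{equation}\label{peel}
S_v=S_{w_j}S_{v-w_j}\quad\text{if }\lambda_j\ge M.
\end{equation}
\end{Lemma}

\begin{proof}
The algebra $S$ is generated by linear forms of $R$, to which we assign the slope $\infty$, and by elements $ft$ of slope $\deg f$, where $f$ is a minimal generator of $I$. By Gordan's lemma, $S_C$ is generated as an algebra by finitely many monomials $\mu$ in these generators. It suffices to show that each $\mu$ is integral over the subalgebra.

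Let $i=\ell$ and $\deg\mu=(c,e)$. The ideal $J$ generated by the forms of degree at most $\rho$ in $I$ is a reduction of $I$. Hence $\mu$ satisfies a bihomogeneous integral equation over $R[Jt]$. Its coefficients lie in the spaces $(J^{ne})_{nc}t^{ne}=R_{n(c-\rho e)}(I_\rho t)^{ne}$, as required.

Let $i<\ell$. No generator has slope strictly between $d_i$ and $d_{i+1}$. So $\mu=\mu_1\mu_2$, where $\mu_1$ collects the factors of slope at least $d_{i+1}$ and $\mu_2$ those of slope at most $d_i$. If one of the $\mu_j$ is the empty product, then $\deg\mu$ lies on a boundary ray of $C$. Otherwise the degrees $v_1,v_2$ of $\mu_1,\mu_2$ are linearly independent and span a cone containing $C$. Write $v_1+v_2=p+p'$, with rational points $p,p'$ on the two boundary rays of $C$. Then $p=\theta_1v_1+\theta_2v_2$ and $p'=(1-\theta_1)v_1+(1-\theta_2)v_2$, with rational numbers $0\le\theta_j\le1$. In either case, a power of $\mu$ is a product of two monomials whose degrees lie on the two boundary rays. If $m$ is sufficiently divisible, the $m$-th powers of these finitely many monomials lie in the subalgebra.

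For \eqref{peel}, take $M$ larger than the coordinates $\lambda_j$ of the degrees of a finite set of module generators.
\end{proof}

Applying \eqref{peel} to $C_\ell$, we recover the known bound $d(I^e)<\rho e+M$ for all $e\ge1$.

\begin{Lemma}\label{base}
Let $e\ge1$. Then $(I^e)_c$ generates $\cO_Y(c,e)$ if and only if $c\ge\rho e$. In particular, $d(I^e)\ge\rho e$.
\end{Lemma}

\begin{proof}
With $J$ as above we have $J\cO_Y=I\cO_Y$. So $I_\rho$ generates $\cO_Y(\rho,1)$, which gives one implication.

Suppose that $c<\rho e$ and that $(I^e)_c$ generates $\cO_Y(c,e)$. This space is spanned by multiples of products of $e$ forms of $I$, at least one of which has degree less than $\rho$. Hence $I_{\rho-1}$ generates $\cO_Y(\rho-1,1)$. By Lemma \ref{finite}, the ring $\bigoplus H^0(Y,\cO_Y(m,n))$, summed over $n\ge0$ and $m\ge(\rho-1)n$, is finite over $k[R_1,I_{\rho-1}t]$. An element of $S$ that maps to the zero section is killed by a power of $R_+I$. It is nilpotent, because $R_+I$ lies in no minimal prime of $R$. Therefore every element of $I_\rho t$ is integral over $k[R_1,I_{\rho-1}t]$. So the forms of degree less than $\rho$ in $I$ generate a reduction of $J$, and hence of $I$. This contradicts the definition of $\rho$.
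\end{proof}

\section{Cohen-Macaulay coordinate rings of blow-ups}

\noindent We begin with a result that covers all pairs $(c,e)$ and needs no assumption on $Y$.

\begin{Theorem}\label{whole}
Let $R$ be a standard graded $k$-algebra and $I\subset R$ a proper homogeneous ideal of positive height. There is an integer $N\ge1$ such that the following hold for $e\ge1$.\par
{\rm (i)} For $c\ge\rho e$, the set $\cH(k[(I^e)_c])$ depends only on $\min\{c-\rho e,N\}$ and $\min\{e,N\}$.\par
{\rm (ii)} Let $i<\ell$, and put $u=c-d_ie$ and $u'=d_{i+1}e-c$. For $u,u'\ge0$, the set $\cH(k[(I^e)_c])$ depends only on $i$, on $\min\{u,N\}$ and $\min\{u',N\}$, and on the residues of $u$ and $u'$ modulo $N$.\par
\noindent In particular, this applies to the depth and the Cohen-Macaulay property of $k[(I^e)_c]$.
\end{Theorem}

\begin{proof}
Fix a cone $C=C_i$ and take $w_1,w_2,M$ as in Lemma \ref{cones}. Given a lattice point $v=(c,e)=\lambda_1w_1+\lambda_2w_2$ of $C$, put
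$$n_j=\max\{0,\lfloor\lambda_j\rfloor-M+1\},\qquad v_0=v-n_1w_1-n_2w_2.$$
The point $v_0$ lies in the finite set of lattice points of $C$ whose coordinates with respect to $w_1,w_2$ are less than $M$. Repeated use of \eqref{peel} gives
$$S_v=S_{v_0}S_{w_1}^{n_1}S_{w_2}^{n_2}.$$
For each of the finitely many $v_0$, apply Theorem \ref{products} to these three subspaces and the vectors $(1,n_1,n_2)$. We obtain an integer $M'$ such that $\cH(k[S_v])$ depends only on $v_0$ and the numbers $\min\{n_j,M'\}$. These data are determined by the numbers $\min\{\lambda_j,M+M'\}$ and the fractional parts of the $\lambda_j$.

For $i=\ell$ we have $(\lambda_1,\lambda_2)=(c-\rho e,e)\in\NN^2$, which proves (i). For $i<\ell$ we have $(u,u')=m(d_{i+1}-d_i)(\lambda_1,\lambda_2)$, which proves (ii). A common multiple of the resulting integers $N$ works for all the cones.
\end{proof}

The residues in (ii) cannot be omitted, even for a complete intersection in two variables.

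\begin{Example}\label{periodic}
Let $p\ge2$, $R=k[x,y]$ and $I=(x^{2p+1},y^{p+1})$. We claim that for $(p+1)e+p\le c\le(2p+1)e$, the algebra $A=k[(I^e)_c]$ is Cohen-Macaulay if and only if $c\equiv e\pmod p$.

Write $u=c-(p+1)e=ph+j$ with $0\le j<p$, so that $1\le h\le e$. The space $(I^e)_c$ is spanned by the monomials whose $x$-exponent lies in $[(2p+1)i,\,u+(p+1)i]$ for some $0\le i\le h$. After removing their common factor, we get the monomials of degree $n=u+(p+1)h\ge2p+1$ whose $y$-exponent lies in $[0,j]\cup[p+1,n]$. If $j\ge1$, they embed $\PP^1$ by an incomplete linear system, so $H^1_{A_+}(A)_1\ne0$. If $j=0$, the $y$-exponents occurring in $A_\nu$ are $\{0\}\cup[p+1,\nu n]$. Then $A=A_{x^n}\cap A_{y^n}$, so $A$ is Cohen-Macaulay.
\end{Example}

For the rest of this section we put $D=\dim Y$ and assume that
\begin{equation}\label{star}
\begin{gathered}
Y\text{ is equidimensional and Cohen-Macaulay},\\
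H^0(Y,\cO_Y)=k,\qquad H^i(Y,\cO_Y)=0\text{ for }0<i<D.
\end{gathered}
\end{equation}
Let $\omega_Y$ be the dualizing sheaf. By Lemma \ref{base}, the space $I_\rho$ defines a morphism $\varphi:Y\to\PP(I_\rho)$ with $\varphi^*\cO(1)=\cO_Y(\rho,1)$. For $a\ge1$, the graded module $\bigoplus_e(I^e)_{\rho e+a}$ over $\Sym I_\rho$ is finitely generated by Lemma \ref{cones}. Let $\cM_a$ be its sheaf on $\PP(I_\rho)$.

We define $\cE$ as the set of integers $e\ge1$ for which at least one of the following conditions fails:
\begin{itemize}
\item the natural map $\cI^e\to\pi_*\cO_Y(0,e)$ is an isomorphism,
\item $R^i\pi_*\cO_Y(0,e)=0$ for $0<i<D$,
\item $R^i\pi_*\omega_Y(0,e)=0$ for $i>0$.
\end{itemize}
In the same way, $\cA$ is the set of integers $a\ge1$ for which at least one of the following conditions fails:
\begin{itemize}
\item the natural map $\cM_a\to\varphi_*\cO_Y(a,0)$ is an isomorphism,
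\item $R^i\varphi_*\cO_Y(a,0)=0$ for $0<i<D$,
\item $R^i\varphi_*\omega_Y(a,0)=0$ for $i>0$.
\end{itemize}

\begin{Theorem}\label{criterion}
Assume \eqref{star}. Then the sets $\cE$ and $\cA$ are finite. For all but finitely many pairs $(c,e)$ with $e\ge1$ and $c>d(I^e)$, the following conditions are equivalent:\par
{\rm (i)} $k[(I^e)_c]$ is Cohen-Macaulay,\par
{\rm (ii)} $e$ divides no element of $\cE$, and $c-\rho e$ divides no element of $\cA$.
\end{Theorem}

\begin{proof}
Let $\Sigma$ be the set of pairs $(a,e)\in\NN_+^2$ for which, with $c=\rho e+a$, at least one of the following conditions fails:
\begin{itemize}
\item the map $(I^e)_c\to H^0(Y,\cO_Y(c,e))$ is bijective,
\item $H^i(Y,\cO_Y(c,e))=0$ for $0<i<D$,
\item $H^i(Y,\omega_Y(c,e))=0$ for $i>0$.
\end{itemize}
The sheaves $\cO_Y(1,0)$ and $\cO_Y(\rho,1)$ are generated by $R_1$ and $I_\rho$. By Lemmas \ref{finite} and \ref{cones}, the kernels, cokernels and cohomology groups in this list are the components of finitely many finitely generated modules over $\Sym(R_1\oplus I_\rho)$. By Lemma \ref{support}, $\Sigma$ is $N$-determined for some $N$.

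Fix $e$ and let $c\gg0$. Then $(I^e)_c=H^0(X,\cI^e(c))$. For $\cG=\cO_Y$ and $\cG=\omega_Y$, Serre vanishing and the Leray spectral sequence give
$$H^i(Y,\cG(c,e))=H^0\big(X,R^i\pi_*\cG(0,e)\otimes\cO_X(c)\big).$$
A coherent sheaf on $X$ is zero, and a map of coherent sheaves is an isomorphism, if and only if this holds for the global sections of all high twists. Since $\Sigma$ is $N$-determined, we get the first of the equivalences
\begin{equation}\label{lines}
\begin{aligned}
(a,e)\in\Sigma&\iff e\in\cE\qquad\text{for }a\ge N,\\
(a,e)\in\Sigma&\iff a\in\cA\qquad\text{for }e\ge N.
\end{aligned}
\end{equation}
The second follows in the same way, by fixing $a$ and using $\varphi$ and $\cM_a$ in place of $\pi$ and $\cI^e$. The set $\cE$ is finite by Serre's theorems for the projective morphism $\pi$. Choosing $e\ge N$ outside $\cE$ in \eqref{lines}, we see that $(N,N)\notin\Sigma$. Hence all elements of $\cE$ and $\cA$ are less than $N$.

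Now let $c>d(I^e)$ and $A=k[(I^e)_c]$. Then $a=c-\rho e\ge1$ by Lemma \ref{base}, and $A_n=(I^{ne})_{nc}$ for $n\ge0$. By \cite[Lemma 1.1]{CH}, applied to $I^e$, we have $\Proj A\cong Y$ with twisting sheaf $\cO_Y(c,e)$. So $A$ is Cohen-Macaulay if and only if $H^i_{A_+}(A)=0$ for $i\le D$. In degree zero this vanishing holds by \eqref{star}. Let $n\ge1$. In degree $n$ it amounts to the first two conditions of the above list for the pair $(na,ne)$. (If $D=0$, then $Y=\Spec k$ and surjectivity is automatic.) In degree $-n$ it amounts to the third condition, by Serre duality. Thus
\begin{equation}\label{test}
A\text{ is Cohen-Macaulay}\iff(na,ne)\notin\Sigma\text{ for all }n\ge1.
\end{equation}
If $a\ge N$, then $a$ divides no element of $\cA$, and by \eqref{lines} the right side of \eqref{test} says that $e$ divides no element of $\cE$. The case $e\ge N$ is symmetric. Only the pairs with $a,e<N$ remain.
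\end{proof}

We now derive linear bounds that have no exceptions. For an integer $\delta\ge\rho$, let $\varepsilon_\delta$ be the least non-negative integer such that for all $n\in\NN_+\setminus\cE$ and all $m>\delta n+\varepsilon_\delta$ we have $m>d(I^n)$ and
\begin{equation}\label{eps}
H^i_{R_+}(I^n)_m=0\ \text{ for }i\le D,\qquad H^i(X,\pi_*\omega_Y(m,n))=0\ \text{ for }i>0.
\end{equation}

\begin{Corollary}\label{linear}
Assume \eqref{star}. Then $\varepsilon_\delta$ exists for every $\delta\ge\rho$. If $e$ divides no element of $\cE$, then $k[(I^e)_c]$ is Cohen-Macaulay for all $c>\delta e+\varepsilon_\delta$. If $e$ divides an element of $\cE$, then $k[(I^e)_c]$ is not Cohen-Macaulay for $c\gg0$.
\end{Corollary}

\begin{proof}
Let $n\notin\cE$ and $m>\rho n$. By the Leray spectral sequence and the Serre-Grothendieck correspondence, \eqref{eps} means that $(m-\rho n,n)\notin\Sigma$. By \eqref{lines} this holds for $m\ge\rho n+N$. Since $d(I^n)-\rho n$ is bounded, $\varepsilon_\delta$ exists. If $c>\delta e+\varepsilon_\delta$, then $nc>\delta ne+\varepsilon_\delta$ for all $n\ge1$. So the second assertion follows from \eqref{test}. The last one follows from Theorem \ref{criterion}.
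\end{proof}

The case $\delta=d(I)$ contains \cite[Theorem 2.2]{HT}. Indeed, the elements of $\cE$ are at most $e_0$ by \cite[Proposition 1.3]{HT}. For $n\ge1$, the sheaf $\pi_*\omega_Y(0,n)$ comes from the $n$-th component of the canonical module of $S$ (see the proof of \cite[Proposition 2.3]{HT}). Hence $\varepsilon_{d(I)}$ is at most the constant $\max\{\varepsilon(I),\varepsilon^*(I)\}$ of that theorem. The gain from taking $\delta=\rho$ can be arbitrarily large.

\begin{Example}
Let $R=k[x,y,z]$ and $I=(x^2,y^2,xyz^m)$ with $m\ge1$. Then $\rho=2$ and $d(I)=m+2$, and $Y$ is the blow-up of $\PP^2$ at a point. For $c\ge2e+m$ we have $(I^e)_c=((x,y)^{2e})_c$. So $k[(I^e)_c]$ is the toric ring of a lattice polygon, which is Cohen-Macaulay. The bound of \cite{HT} reaches only pairs with $c>(m+2)e$.
\end{Example}

By Lemma \ref{base}, no slope below $\rho$ is possible if $(I^e)_c$ is to embed $Y$ by the sheaf $\cO_Y(c,e)$. If we ask only for the Cohen-Macaulay property, the least slope is as follows. Let $\tau$ be the largest $d_i$ such that some line $c=d_ie+a$, $a\in\ZZ$, contains infinitely many pairs with $e\ge1$ for which $k[(I^e)_c]$ is not Cohen-Macaulay. Put $\tau=0$ if there is no such $d_i$.

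\begin{Corollary}\label{slope}
Assume \eqref{star}. There is an integer $N$ such that $k[(I^e)_c]$ is Cohen-Macaulay for all $c\ge\tau e+N$ and $e\ge2N$. If $\tau>0$, no statement of this form holds with a smaller real slope.
\end{Corollary}

\begin{proof}
The last assertion is clear from the definition of $\tau$. Take $N$ as in Theorem \ref{whole}, and suppose that $e\ge2N$ and that $k[(I^e)_c]$ is not Cohen-Macaulay. Then $(c,e)$ lies in some $C_i$. We have to show that $c<\tau e+N$.

Let $i=\ell$. By Theorems \ref{whole}(i) and \ref{criterion}, we have $c-\rho e<N$. By Theorem \ref{whole}(i), adding multiples of $(\rho,1)$ to $(c,e)$ preserves the failure of the Cohen-Macaulay property. So $\tau=\rho$ and we are done.

Let $i<\ell$, and let $u,u'$ be as in Theorem \ref{whole}(ii). Then $u+u'\ge e\ge2N$. If $u\ge N$, adding multiples of $N(d_{i+1},1)$ preserves the failure, so $\tau\ge d_{i+1}$ and $c\le\tau e$. If $u<N$, then $u'\ge N$, and adding multiples of $N(d_i,1)$ preserves the failure. So $\tau\ge d_i$ and $c=d_ie+u<\tau e+N$.
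\end{proof}

\begin{Remark}
The slope need not be an integer if $(I^e)_c$ is replaced by the complete linear system. Let $s\ge0$ be the least real number such that the class $\cO_Y(s,1)$ is nef. It can be irrational \cite{CEL}. That $s$ is the right slope for complete systems is a standard consequence of Fujita's vanishing theorem \cite{Fu}. Applied to $Y$ and to the ideal of the diagonal in $Y\times Y$, that theorem gives an ample sheaf $\cB=\cO_Y(c_1,e_1)$ with the following properties. For all nef invertible sheaves $\cP$ and $\cP'$, the sheaves $\cB\otimes\cP$ and $\omega_Y\otimes\cB\otimes\cP$ have no higher cohomology, and the multiplication map
$$H^0(Y,\cB\otimes\cP)\otimes H^0(Y,\cB\otimes\cP')\to H^0(Y,\cB^2\otimes\cP\otimes\cP')$$
is onto. So under \eqref{star}, the section ring of $\cO_Y(c,e)$ is standard graded and Cohen-Macaulay for $e\ge e_1$ and $c\ge se+c_1$.
\end{Remark}

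\section{Blow-ups with prescribed depth functions}

\noindent We now drop the assumption \eqref{star} and consider the range $c>d(I)e$. For $(a,e)\in\NN_+^2$ put $A=k[(I^e)_{d(I)e+a}]$ and
$$f_I(a,e)=\inf\{i\le\dim Y\mid H^i_{A_+}(A)\ne0\}.$$
Thus $f_I(a,e)=\infty$ if $A$ is Cohen-Macaulay, and otherwise $f_I(a,e)$ is the depth of $A$.

\begin{Proposition}\label{necessary}
The function $f_I$ is finitely determined, and $f_I(nv)\ge f_I(v)$ for all $v\in\NN_+^2$ and $n\ge1$.
\end{Proposition}

\begin{proof}
With $d=d(I)$ we have $(I^e)_{de+a}=R_1^aI_d^e$. So the first assertion follows from Theorem \ref{products}. The algebra attached to $nv$ is the $n$-th Veronese subalgebra of the one attached to $v$. This gives the second assertion, because local cohomology commutes with taking Veronese submodules.
\end{proof}

If $R$ is a domain, then $f_I\ge1$. If \eqref{star} holds, then $f_I$ takes the value $\infty$. There are no other restrictions.

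\begin{Theorem}\label{realize}
Let $k$ be an infinite field. Let $f:\NN_+^2\to\NN_+\cup\{\infty\}$ be a finitely determined function that takes the value $\infty$ and satisfies $f(nv)\ge f(v)$ for all $v$ and all $n\ge1$. Then $f=f_I$ for an ideal $I$ of a polynomial ring over $k$ such that $I$ is generated in a single degree and the blow-up $Y$ is smooth.
\end{Theorem}

The proof has two steps. We first realize $f$ by the cohomology of an ideal sheaf on a simple blow-up $Z$, and then transfer this cohomology to a further blow-up of $Z$.

For $l,m\ge1$ let $R=k[x_0,\dots,x_l,y_0,\dots,y_m]$ and $\qq=(y_0,\dots,y_m)$. Let $Z$ be the blow-up of $\Proj R$ along $\qq$. It is defined by the standard bigraded algebra $T$ with $T_{(a,e)}=(\qq^e)_{a+e}$. Twists on $Z$ will always refer to this standard bigrading. For $v\in\NN^2$ we have $H^0(Z,\cO_Z(v))=T_v$ and $H^j(Z,\cO_Z(v))=0$ for $j>0$. The canonical sheaf is $\omega_Z=\cO_Z(-l-2,-m)$. The exceptional divisor is $Q=\PP^l\times\PP^m$, and the restriction $T_v\to H^0(Q,\cO_Q(v))$ is onto.

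\begin{Lemma}\label{blocks}
Let $f$ be as in Theorem \ref{realize} and not identically $\infty$. For suitable $l,m$ there is a smooth equidimensional closed subscheme $W\subset Z$, of positive dimension and codimension, such that for all $v\in\NN_+^2$ and $j\ge1$,
$$H^j(Z,\cI_W(v))\ne0\iff j=f(v).$$
\end{Lemma}

\begin{proof}
Let $f$ be $N$-determined. If $f(v)=\infty$, then $f(N,N)=f(Nv)=\infty$. Let $\Lambda$ be the set of pairs $(p,q)$ with $1\le p,q\le N$ and $f(p,q)<\infty$, and let $i_0$ be the largest finite value of $f$.

Fix $\lambda=(p,q)\in\Lambda$ and put $i=f(p,q)$. Put $\alpha=1$ if $p<N$ and $\alpha=0$ if $p=N$. Define $\beta$ from $q$ in the same way. Then $(\alpha,\beta)\ne(0,0)$, and the class of $\lambda$ under $\sim_N$ is
\begin{equation}\label{class}
\{(a,e)\mid a\ge p,\ e\ge q,\ \alpha(a-p)+\beta(e-q)=0\}.
\end{equation}
Let $\Pi_\lambda=\PP^{N+i_0-i}\times\PP^N\times\PP^i$. By Bertini's theorem there is a smooth divisor $W_\lambda\subset\Pi_\lambda$ of type $(p,\,q,\,\alpha p+\beta q+i+1)$. Its dimension does not depend on $\lambda$.

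The complete linear systems of $\cO(1,0,\alpha)$ and $\cO(0,1,\beta)$ embed $\Pi_\lambda$ in a product of two projective spaces. Every section of $\cO(a,e,\alpha a+\beta e)$ with $a,e\ge0$ is the restriction of a form of bidegree $(a,e)$. Choose $l$ and $m$ so that these products can be placed in $Q$ using disjoint sets of the variables $x_j$ and $y_j$ for different $\lambda$. Let $\Pi\subset Z$ and $W\subset Z$ be the disjoint unions of the $\Pi_\lambda$ and of the $W_\lambda$.

Let $v=(a,e)\in\NN_+^2$. The restriction $T_v\to H^0(\Pi,\cO_\Pi(v))$ is onto, and $\cO_\Pi(v)$ has no higher cohomology. Hence $\cI_\Pi(v)$ has no higher cohomology. So for $j\ge1$, the group $H^j(Z,\cI_W(v))$ is the direct sum over $\lambda\in\Lambda$ of the groups
$$H^j\big(\Pi_\lambda,\ \cO(a-p,\ e-q,\ \alpha(a-p)+\beta(e-q)-i-1)\big).$$
Since $a-p$ and $e-q$ exceed $-N$, the first two factors of $\Pi_\lambda$ contribute no higher cohomology. By the K\"unneth formula, this group is nonzero if and only if $j=i$ and $v$ lies in the set \eqref{class}. The lemma follows.
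\end{proof}

\begin{Lemma}\label{transfer}
Let $k$ be infinite and let $W\subset Z$ be a smooth equidimensional closed subscheme of positive dimension and codimension. There is an ideal $I\subset R$, generated in a single degree $d$, whose blow-up $Y$ is smooth and which has the following property. For $(a,e)\in\NN_+^2$ and $A=k[(I^e)_{de+a}]$,
$$H^j_{A_+}(A)\cong\bigoplus_{n\ge1}H^j(Z,\cI_W(na,ne))\qquad(1\le j\le\dim Y).$$
\end{Lemma}

\begin{proof}
Put $\cK=\cI_W$, and let $\kappa\ge1$ be the codimension of $W$. Choose $b\ge1$ such that $V=H^0(Z,\cK(b,b))$ generates $\cK(b,b)$. The ring $\bigoplus_{i,v}V^iT_v$, graded by $v$, is a standard bigraded algebra over the noetherian ring $k[V]$. The sheaf on $Z$ associated with its $i$-th summand $\bigoplus_vV^iT_v$ is $\cK^i(ib,ib)$. Apply Serre's theorems, in their bigraded form, over the base $k[V]$. We get an integer $M\ge0$ such that for all $i\ge0$ and all $v\ge(M,M)$,
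\begin{equation}\label{serre}
H^j\big(Z,\cK^i((ib,ib)+v)\big)=\begin{cases}V^iT_v&\text{if }j=0,\\0&\text{if }j>0.\end{cases}
\end{equation}
Put $r=2b+M+l+m+2$, $w=(r,r)$ and $U=H^0(Z,\cK(w))=VT_{(r-b,r-b)}$. By \eqref{serre}, for $i\ge1$ and $v\in\NN^2$ the sheaves $\cK^i(v+iw)$ and $\cK^{i+1}(v+iw)$ have no higher cohomology, and
$$H^0(Z,\cK^i(v+iw))=U^iT_v.$$

Choose $g\in T_w$ general. By Bertini's theorem, the zero scheme $W'$ of $g$ on $W$ is smooth of pure codimension $\kappa+1$ in $Z$. Let $\cJ$ be its ideal sheaf on $Z$. The space $U'=kg+U$ generates $\cJ(w)$, and it consists of forms of degree $2r$ in $R$. We define
$$I=\qq\cdot(U'),\qquad d=2r+1.$$
The ideal $(U')\cO_Z$ is the product of $\cJ$ and the invertible ideal $\cO_Z(-rQ)$. Since blowing up a product of two ideals is the same as blowing them up in succession, $Y$ is the blow-up $\sigma:Y\to Z$ along $W'$. In particular, $Y$ is smooth and satisfies \eqref{star}. Let $F$ be the exceptional divisor of $\sigma$. For $v=(a,e)\in\NN_+^2$ we have
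\begin{equation}\label{dictionary}
\cO_Y(de+a,e)=\sigma^*\cO_Z(v+ew)\otimes\cO_Y(-eF),\qquad(I^e)_{de+a}=(U')^eT_v.
\end{equation}
As for any blow-up with smooth center of codimension $\kappa+1$, we have $\omega_Y=\sigma^*\omega_Z\otimes\cO_Y(\kappa F)$ and
\begin{equation}\label{push}
R\sigma_*\cO_Y(-hF)=\cJ^{\max\{h,0\}}\quad\text{for }h\ge-\kappa.
\end{equation}

We claim that for all $h\ge1$ and $v\in\NN^2$,
\begin{equation}\label{key}
\begin{aligned}
H^0(Z,\cJ^h(v+hw))/(U')^hT_v&\cong H^1(Z,\cK(v)),\\
H^j(Z,\cJ^h(v+hw))&\cong H^{j+1}(Z,\cK(v))\qquad(j\ge1).
\end{aligned}
\end{equation}
To see this, put $\cF_i=\cK^i\cJ^{h-i}$ for $0\le i\le h$. Let $i<h$. Locally we have $\cF_i=g^{h-i}\cK^i+\cF_{i+1}$. The element $g$ is a nonzerodivisor on the locally free $\cO_W$-module $\cK^i/\cK^{i+1}$, and $\cF_{i+1}\subseteq\cK^{i+1}$. Hence $g^{h-i}\cK^i\cap\cF_{i+1}=g^{h-i}\cK^{i+1}$. This gives exact sequences
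$$0\to\cK^{i+1}(v+iw)\to\cK^i(v+iw)\oplus\cF_{i+1}(v+hw)\to\cF_i(v+hw)\to0,$$
in which $\cK^i(v+iw)$ is mapped by multiplication with $g^{h-i}$. Start from $\cF_h=\cK^h$ and use descending induction on $i\ge1$. We find that $\cF_1(v+hw)$ has no higher cohomology, and that its space of sections is $\sum_{i=1}^hg^{h-i}U^iT_v$. For $i=0$ the sequence reads
$$0\to\cK(v)\to\cO_Z(v)\oplus\cF_1(v+hw)\to\cJ^h(v+hw)\to0.$$
The middle term has no higher cohomology, and the image of its sections is $\sum_{i=0}^hg^{h-i}U^iT_v=(U')^hT_v$. This proves \eqref{key}.

By \eqref{dictionary}, \eqref{push}, \eqref{key} and the Serre-Grothendieck correspondence, we have $H^j_{A_+}(A)_n\cong H^j(Z,\cK(na,ne))$ for $n\ge1$ and $j\ge1$. For $j\le\dim Y$, the component of degree zero vanishes by \eqref{star}. To treat the negative degrees it suffices, by Serre duality, to show that $\omega_Y(de+a,e)$ has no higher cohomology for any $v=(a,e)\in\NN_+^2$.

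Put $h=\max\{e-\kappa,0\}$. Then $h\le e-1$, so that
$$v'=v+(e-h)w-(l+2,m)\ge(b+M,b+M).$$
By \eqref{dictionary} and \eqref{push},
$$H^j(Y,\omega_Y(de+a,e))=H^j(Z,\cJ^h(v'+hw)).$$
Let $j\ge1$. If $h=0$, this group vanishes because $v'\in\NN^2$. If $h\ge1$, it equals $H^{j+1}(Z,\cK(v'))$ by \eqref{key}, and this vanishes by \eqref{serre}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realize}]
If $f$ is identically $\infty$, take for $I$ the maximal graded ideal of $k[x,y]$. Otherwise take $W$ from Lemma \ref{blocks} and $I$ from Lemma \ref{transfer}. The algebras $A$ are domains of positive dimension, so $H^0_{A_+}(A)=0$. The groups $H^j(Z,\cI_W(v))$ vanish for $j>\dim Z=\dim Y$. Therefore
$$f_I(v)=\inf_{n\ge1}f(nv)=f(v)$$
for all $v\in\NN_+^2$.
\end{proof}

\begin{Corollary}\label{sets}
Let $k$ be an infinite field and $\Omega\subseteq\NN_+^2$. The following conditions are equivalent:\par
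{\rm (i)} There are a standard graded $k$-algebra $R$ and a proper homogeneous ideal $I$ of positive height such that
$$\Omega=\{(a,e)\mid k[(I^e)_{d(I)e+a}]\text{ is Cohen-Macaulay}\}.$$
\par
{\rm (ii)} $\Omega$ is finitely determined and closed under multiplication by positive integers.\par
\noindent If these conditions hold and $\Omega$ is not empty, one can take $R$ to be a polynomial ring and $Y$ to be smooth.
\end{Corollary}

\begin{proof}
By Proposition \ref{necessary}, (i) implies (ii). Assume (ii). If $\Omega$ is not empty, apply Theorem \ref{realize} to the function that equals $\infty$ on $\Omega$ and $1$ elsewhere. If $\Omega$ is empty, take the coordinate ring $R$ of two skew lines in $\PP^3$ and $I=R_+$. The algebras in question are then Veronese subalgebras of $R$, and none of them is Cohen-Macaulay.
\end{proof}

\begin{Example}
Let $B$ be any finite set of pairs of coprime positive integers. Its complement in $\NN_+^2$ satisfies condition (ii) of Corollary \ref{sets}. So there is a smooth blow-up of a projective space for which $k[(I^e)_{d(I)e+a}]$ fails to be Cohen-Macaulay exactly when $(a,e)\in B$. Here $\cE$ and $\cA$ are empty by Theorem \ref{criterion}, so the finitely many exceptions in that theorem cannot be avoided. Taking $B=\{(p,1)\}$, we see that $k[I_c]$ can be Cohen-Macaulay for all $c>d(I)$ except $c=d(I)+p$, for any given $p\ge1$.
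\end{Example}

\end{document}
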